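# The first Steklov eigenvalue of a random hyperbolic surface: sharp constant, limit laws and two thresholds

Claude

*Autonomous unpublished manuscript*

## 1. Results

Fix $n\ge1$. Let $X$ be a Weil–Petersson random hyperbolic surface of genus $g\to\infty$ with geodesic boundary lengths $L=L(g)\in(0,\infty)^n$. Put $|L|=\sum L_i$ and $m=2g-2+n$. The first Steklov eigenvalue and its normalization are
$$\sigma_1=\inf_u\frac{\int_X|\nabla u|^2}{\min_{c\in\mathbb R}\int_{\partial X}(u-c)^2},\qquad \tilde\sigma_1=|L|\,\sigma_1 .$$
"Whp" means with probability tending to 1, and $\Rightarrow$ is convergence in law.

**Previous results.** Han, He and Hong [HHH] proved that $\tilde\sigma_1\ge C|L|$ whp for a small universal $C>0$, provided that $L_i>1$, $|L|\to\infty$ and $\limsup |L|/\log g<1$. To my knowledge this is still the best result for this model. Deterministic bounds are given in [HMP], and specially constructed surfaces have $\tilde\sigma_1\asymp g$ [CGR]. For the Laplacian on cusped surfaces, a transition at $\sqrt g$ cusps has recently been determined [Hu, W].

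We find the limit law of $\sigma_1$ throughout the range $1\ll|L|=O(g)$. Let
$$S(z)=\frac{\sin\pi z-\pi z\cos\pi z}{4\pi^3}.$$
The function $S'/S$ decreases from $\infty$ to $0$ on $(0,1]$. Define $z\in(0,1)$, $\nu$ and $\Lambda$ by
$$|L|=2m\frac{S'(z)}{S(z)},\qquad \nu=\frac{S(z)|L|^2}{zm},\qquad \Lambda(t)=\nu\sinh^{2z}(t/2).\tag{1}$$
For $0<d\le\infty$, let $\Omega_d=\{(t,x)\in\mathbb R^2:0\le x\le d/2\}$ with the hyperbolic metric $dt^2+\cosh^2t\,dx^2$. Taking infima over compactly supported Lipschitz functions, put
$$s(d)=\inf\frac{\int_{\Omega_d}|\nabla f|^2}{\int_{\mathbb R} f(t,0)^2dt},\qquad 
\mu=\inf\frac{\int_{\mathbb R} f'(t)^2\cosh t\,dt}{2\int_{\mathbb R} f(t)^2dt}\in\Big[\frac1\pi,\frac\pi8\Big].$$
Let $\mathcal E$ be an exponential random variable of mean 1.

**Theorem 1.** Suppose $|L|\to\infty$ and $|L|=O(g)$.

1. If $|L|=o(\sqrt g)$, then $\sigma_1\to2/\pi$ in probability.
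2. If $|L|/\sqrt g\to b\in(0,\infty)$, then $\sigma_1\Rightarrow s\big(2\operatorname{arcsinh}(\sqrt{8\pi^2\mathcal E}/b)\big)$.
3. If $|L|/\sqrt g\to\infty$, then $\nu\,\big(\sigma_1/(2\mu)\big)^{2z}\Rightarrow\mathcal E$.

**Corollary 2.** Suppose $|L|\to\infty$.

- (a) The conclusion of [HHH], that $\tilde\sigma_1\ge C|L|$ whp for some $C>0$, holds if and only if $|L|=o(\sqrt g)$. It then holds for every $C<2/\pi$ and for no $C>2/\pi$.
- (b) If $\sqrt g\ll|L|\ll g/\log g$, then $\tilde\sigma_1/\sqrt g\Rightarrow4\pi\mu\sqrt{2\mathcal E}$.
- (c) Let $|L|=O(g)$. In probability, $\tilde\sigma_1\to\infty$ if $\limsup|L|/g<2\pi^2$, and $\tilde\sigma_1\to0$ if $\liminf|L|/g>2\pi^2$. If $|L|=2\pi^2g$, then $\tilde\sigma_1\Rightarrow4\pi\mu\,\mathcal E$.

**Method and credit.** We show that $\sigma_1$ is governed by the length $D=D(X)$ of the shortest *orthogeodesic*, meaning a geodesic arc perpendicular to $\partial X$ at both ends.

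This requires volume asymptotics for boundary lengths of order $g$, which we prove in §2. The function $S$ comes from predictions in physics [SSS]. Guillermit [Gu] studies lengths $O(\sqrt g)$. Wang et al. [W] compare the volume coefficients with a solvable model up to a factor $e^{O(\sqrt g)}$, and obtain the same saddle equation for adjacent coefficient ratios when $n=1$. We need relative error $o(1)$, and obtain it by extending Aggarwal's random-walk method [A]. Section 4 adapts Mirzakhani's Cheeger argument [M2], and Lemma 10 is in the spirit of [SWY].

Since $|L|=O(g)$, we have $z\in[z_0,1]$ for a fixed $z_0>0$. Constants $C,c>0$ are absolute in Proposition 3. Afterwards they may depend on $z_0$ and $n$, unless stated otherwise.

## 2. Volumes with long boundary

In this section $n\ge1$ is arbitrary. With the orbifold convention, the Weil–Petersson volume is
$$V_{g,n}(L)=\sum_d\,[d]_g\prod_i\frac{(L_i/2)^{2d_i}}{(2d_i+1)!},$$
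summed over $d\in\mathbb Z_{\ge0}^n$ with $p:=3g-3+n-\sum d_i\ge0$. Put $N=\sum(2d_i+1)=3m-2p$. We use three published facts.

**(F1)** [M1, MZ] Define $a_l\in[\frac12,1]$ by $\sum a_lz^{2l}=\pi z/(2\sin\pi z)$. For $m\ge2$,
$$[d]_g=\sum_{l=0}^p8a_l\Big(\sum_{j\ge2}(2d_j+1)[d_1+d_j+l-1,d_{\ne1,j}]_g+2\!\!\sum_{k_1+k_2=l+d_1-2}\!\!\Big([k_1,k_2,d_{\neq1}]_{g-1}+\sum[k_1,d_I]_{g_1}[k_2,d_J]_{g_2}\Big)\Big).$$
The last sum is over $g_1+g_2=g$ and $I\sqcup J=\{2,\dots,n\}$. Unstable terms and terms with a negative entry vanish.

**(F2)** We have $0\le[d]_g\le V_{g,n}(0)\le C^mm!$. This follows from [M2, Lemma 3.2], which includes $V_{g-1,n+4}(0)\le V_{g,n+2}(0)$, and from the asymptotics for $n\le3$ in [MZ, Theorem 1.2].

**(F3)** [A] Uniformly for $p=0$ and $n\le g^{1/3}$,
$$[d]_g\sim4^{3g-3+n}\frac{(6g+2n-5)!!}{24^gg!}.$$

Since $S$ is a multiple of $z^{3/2}J_{3/2}(\pi z)$, we have
$$\Phi(z):=\frac{z^3}{12S(z)}=\prod_k(1-z^2/\zeta_k^2)^{-1}$$
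with real $\zeta_k>1$. For real $x>0$ write $\Phi^x=\sum_{p\geq 0} b_x(p)z^{2p}$ and $c_x(p)=12^x\Gamma(x)b_x(p)$. The $b_x(p)$ are positive and nondecreasing in $x$. We set them to zero for $p<0$.

**Proposition 3.** Let $R=[d]_g/c_m(p)$. Then $R\le C^n$ for all $g,n,d$. For fixed $n$, $R\to1/(4\pi)$ as $g\to\infty$, uniformly in $d$.

**Proof. Step 1: a nearly stochastic recursion.** We have $\sum a_lz^{2l}=z^2/(8S')$ and $\Gamma(x)S^{-x}=-(\Gamma(x-1)S^{1-x})'/S'$. Hence, for $x>1$,
$$c_x(p)=\sum_l8a_l(3x-2p+2l-3)\,c_{x-1}(p-l),\qquad c_{x-1}(p)\le\frac{c_x(p)}{12(x-1)}.\tag{2}$$

Call $(g,d)$ a *state*. Order $d$ so that $d_1$ is smallest, and let $n_0$ be the number of zero entries. Dividing (F1) by $c_m(p)$ gives
$$R=\mathcal PR+\mathcal Q,$$
where $\mathcal Q\ge0$ is the quadratic term and $\mathcal P$ is a positive linear operator on functions of states.

A step of $\mathcal P$ with index $l$ changes $(m,p,N)$ to $(m-1,p-l,N_l)$, where $N_l=N+2l-3$. Put $w_l=8a_lc_{m-1}(p-l)/c_m(p)$. A step is either a *merge* ($n\to n-1$), of weight $(2d_j+1)w_l$, or a *split* ($n\to n+1$, $g\to g-1$), of weight $2w_l$.

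For $g\ge1$ the steps of index $l$ have total weight $w_lN_l$. The only exception is $l=d_1=0$, where the total is $w_0(N-n_0)$. For $g=0$ the splits are absent.

By (2), $\sum w_lN_l=1$ and $w_0\le1/(3m-3)$. Also apply (2) at $(m-\frac23,p-1)$, and put $M=c_{m-2/3}(p-1)/c_m(p)$. For $m\ge5$ we obtain
$$\mathcal P1\le1+\frac{\min(1,n_0)}m,\qquad|\mathcal P1-1|\le\frac{n_0}m+1_{g=0},\qquad\mathcal PM\le\Big(1+\frac{n_0}m\Big)M.\tag{3}$$
Note that $M>0$ when $p\ge1$. Also $M\le Cm^{-2/3}$, because $b_{m-2/3}(p-1)\,b_{2/3}(1)\le b_m(p)$.

**Step 2: the weights.** The sequence $b_m$ is log-concave, being a limit of convolutions of geometric sequences. The law $b_m/\Phi(1)^m$ is an $m$-fold convolution, and its mean is $3m/2$ because $S'(1)=0$.

Fix $x_0\ge0$ and let $p_0=\lfloor(3m-x_0\sqrt m)/2\rfloor$. For $m$ large in terms of $x_0$, the local central limit theorem gives
$$b_m(p_0-l)/b_m(p_0)\le Ce^{-c(1+x_0)l/\sqrt m}\qquad(l\le\lceil\sqrt m\rceil),$$
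with $C=1$ at $l=\lceil\sqrt m\rceil$. Log-concavity extends this to all $l$, and to all $p\le p_0$ in place of $p_0$. Thus
$$w_l\le\frac Cm e^{-c(1+x_0)l/\sqrt m}\qquad\text{if }N\ge x_0\sqrt m.\tag{4}$$

If $l+d_1\ge2$, then $N_l\ge n+1$ and $2d_1\le N/n\le3N_l/n$. Using (4) with $x_0=0$ and $\sum w_l(N_l)_+\le2$, we get
$$\sum_{l+d_1\ge2}w_l\le C\min(m^{-1/2},n^{-1}).\tag{5}$$
When $N\ge x_0\sqrt m$, the splits have total weight at most
$$\sum_{l+d_1\ge2}(2l+2d_1)w_l\le C(1+x_0)^{-2}+6/n.$$

**Step 3: a barrier.** Let $K$ be a large absolute constant, and put
$$\mathcal V=\frac{K^n\,\psi(N/\sqrt m)}{(g+1)^{3/2}},\qquad\psi(x)=e^{\lambda(x_0+1-x)_+}.$$
We choose $x_0$ and $\lambda$, depending on $K$, so that for large $m$
$$\mathcal P\mathcal V\le\tfrac14\mathcal V+C_Km^{-3/2}.\tag{6}$$
A merge multiplies $K^n(g+1)^{-3/2}$ by $1/K$, and a split multiplies it by at most $3K$. For large $m$ every step multiplies $\psi$ by at most 2.

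If $N\ge x_0\sqrt m$, then
$$\mathcal P\mathcal V/\mathcal V\le4/K+6K\big(C(1+x_0)^{-2}+6/n\big).$$
For large $x_0$ this is at most $1/4$ unless $n\le C_K$. In the latter case $\mathcal P\mathcal V\le C_Km^{-3/2}$.

If $N<x_0\sqrt m$, the steps with $l\le\varepsilon\sqrt m$ have total weight at most $C(x_0+2)\varepsilon$, by (4). The other steps multiply $\psi$ by at most $e^{-\lambda\varepsilon}$. Taking $\varepsilon$ small and then $\lambda$ large proves (6).

Every step removes the entry $d_1$. By (4) and (5), the steps that create a zero entry have total weight at most $Cnm^{-1/2}$. All other steps replace $n_0$ by at most $(n_0-1)_+$. Therefore
$$\mathcal P(n_0^2/m)\le n_0^2/m-n_0/m+Cn^3m^{-3/2}.$$
For $m\ge j$ define
$$G_j=j^{-1/4}-m^{-1/4}+\mathcal V+3n_0^2/m.$$
The increment of $m^{-1/4}$ absorbs the error in (6), and $3Cn^3m^{-3/2}\le\mathcal V/4$ for large $K$. With (3), this gives a $j_0$ such that
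$$\mathcal PG_j\le G_j-\tfrac12\mathcal V-2n_0/m\qquad(m>j\ge j_0).\tag{7}$$

**Step 4: the upper bound.** By (F2) and $b_m(p)\ge\zeta_1^{-2p}$, we have $R\le C_0^m$.

By symmetry, consider the terms of $\mathcal Q$ with $g_1\le g_2$. Put $i=|I|$, $m_1=2g_1+i-1$ and $m_2=m-1-m_1$. Subscripts 1 and 2 refer to the two factors. The convolution of $c_{m_1}$ and $c_{m_2}$ is $\mathrm B(m_1,m_2)\,c_{m-1}$, where $\mathrm B$ is the Beta function. So (5) gives
$$\mathcal Q\le\sum_{g_1\le g/2}\sum_i\omega_{g_1,i}\max(R_1R_2),\qquad\omega_{g_1,i}=C\min(m^{-1/2},n^{-1})\binom{n-1}i\mathrm B(m_1,m_2),$$
where the maximum is over the terms with the given $g_1,i$. We claim that
$$\sum_i\omega_{g_1,i}\le C\min\Big\{2^nm^{-3/2},\ \binom g{g_1}^{-1}\Big\}.\tag{8}$$
The first bound follows from $\mathrm B\le1/(m-2)$. For the second, note that $\binom{m+1}{m_1+1}\mathrm B\le Cm/\min(m_1,m_2)^2$, and combine this with the following.

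- If $g_1=0$, use $\frac1n\binom{n-1}i\le\frac1{m+1}\binom{m+1}{m_1+1}$.
- If $g_1\ge1$, use $\binom{n-1}i\binom{2g}{2g_1}\le\binom{m+1}{m_1+1}$, $\binom{2g}{2g_1}\ge g\binom g{g_1}$ and $m/n\le2g$.

Since $N_2\ge N-6m_1$, we have $\mathcal V_2\le3\cdot2^{m_1}K^{-i}\mathcal V$ for large $m$. Also $\binom g{g_1}^{-1}\le(g_1/g)^{g_1}$. For a small absolute $\delta>0$, and then $K$ large, it follows that
$$\sum_{g_1\le\delta g}\sum_i\omega_{g_1,i}\,C_0^{m_1}(11n+\max\mathcal V_2)\le\frac{C^n}{(g+1)^{3/2}}+C\mathcal V\!\!\sum_{(g_1,i)\ne(0,0)}\!\!(4C_0^2\delta)^{g_1}\Big(\frac{2C_0}K\Big)^i\le\frac{\mathcal V}4.\tag{9}$$
For the term $11n$ we used the first bound in (8) when $g_1\le1$, and the second otherwise. Now fix $K$, and enlarge $j_0$ so that (9) holds for $m>j_0$.

Let $F=1+G_{j_0}$. Then $F\le11n+\mathcal V\le CK^n$ and $\mathcal PF\le F-\mathcal V/2$.

Suppose that $R\le C'K^ne^{\theta g}$ for all states. This holds for some $\theta$, because $R\le C_0^m$. Put $\theta'=(\theta-\delta/2)_+$. By (8) and $\binom g{g_1}\ge2^{g_1}$, the terms with $g_1>\delta g$ contribute at most $C''e^{\theta'g}\mathcal V$ to $\mathcal Q$.

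Choose $A\ge4C''$ larger than all values of $R$ with $m\le j_0$. Then $R\le Ae^{\theta'g}F$ for $m\ge j_0$, by induction on $m$. Indeed, bound $R_1$ by $C_0^{m_1}$ and $R_2$ inductively in the terms with $g_1\le\delta g$. Then (9) gives
$$R\le e^{\theta'g}\big(AF-\tfrac12A\mathcal V+\tfrac14A\mathcal V+C''\mathcal V\big)\le Ae^{\theta'g}F.$$
So $\theta$ may be replaced by $\theta'$, and after finitely many repetitions $\theta=0$. As $n^2/m\le C(1+\mathcal V)$, we conclude that
$$R\le C(1+\mathcal V)\le C^n,\qquad\mathcal Q\le C\mathcal V.\tag{10}$$

**Step 5: the limit.** Put $e=|R-1/(4\pi)|$. By (3) and (10),
$$e\le\mathcal Pe+n_0/m+C\mathcal V.$$
By (F3) and Stirling's formula, $e\to0$ uniformly for $p=0$ and $n\le g^{1/3}$.

Fix $\varepsilon\in(0,1)$ and a large $j$. Choose $A_j$ so that $H=\min(1,A_jM)$ equals 1 on all states with $m=j$ and $p\ge1$. By (3), $\mathcal PH\le H+n_0/m$. At level $m=j$ we have
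$$e\le\varepsilon+C_1(H+G_j)\tag{11}$$
with $C_1$ independent of $j$. This follows from (F3) when $p=0$ and $n\le g^{1/3}$. Otherwise it follows from (10), since then $H=1$ or $\mathcal V\ge1$.

If $C_1$ is a large enough absolute constant, (7) propagates (11) to all $m>j$ by induction. For fixed $n$, the quantities $H$, $\mathcal V$ and $n_0^2/m$ tend to zero uniformly as $g\to\infty$. Thus $\limsup\max_de\le\varepsilon+C_1j^{-1/4}$, which is arbitrarily small. ∎

For $z\in[z_0,1]$ put
$$W_{g,n}(L)=V_{g,n}(L)\prod_i L_i,\qquad U(L)=\prod_i2\sinh\frac{zL_i}2,\qquad v_m=\frac{\Gamma(m)}{\sqrt m\,S(z)^m}.$$

**Corollary 4.**

- (a) For all $g,n,L$ we have $W_{g,n}(L)\le C^nv_mU(L)$, where $C$ depends only on $z_0$.
- (b) Let $n$ be fixed, $z\to z_\infty$ and $|L|=2mS'(z)/S(z)+o(\sqrt m)$. Then $W_{g,n}(L)\sim\kappa\,v_mU(L)$, where $\kappa>0$ depends only on $z_\infty$.

**Proof.** Let $\pi_m(p)=b_m(p)z^{2p}\Phi(z)^{-m}$, so that $c_m(p)=\Gamma(m)S^{-m}z^N\pi_m(p)$. Let the numbers $2d_i+1$ be independent Poisson variables with parameters $zL_i/2$, conditioned to be odd. Then
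$$W_{g,n}(L)=v_mU(L)\ \mathbb E\Big[R\,\sqrt m\,\pi_m\Big(\frac{3m-N}2\Big)\Big].$$
The law $\pi_m$ is an $m$-fold convolution with mean $(3m-mzS'/S)/2$. The local limit theorem holds for it uniformly in $z\in[z_0,1]$. In particular $\sqrt m\,\pi_m\le C$, which gives (a).

In (b), $(N-mzS'/S)/\sqrt m$ converges in law to a centred Gaussian of variance $z_\infty S'(z_\infty)/S(z_\infty)\ge0$. The local limit theorem and Proposition 3 give the claim. ∎

In particular, by passing to subsequences, our surfaces satisfy $W_{g,n}(L)\ge c\,v_mU(L)$.

## 3. Short orthogeodesics

Shortest orthogeodesics are simple. A simple orthogeodesic $\alpha$, together with the boundary components it meets, determines a geodesic pair of pants $P_\alpha$. To *peel* $\alpha$ is to remove $P_\alpha$. This leaves a surface $X_\alpha$, with boundary lengths $L'$. There are four types.

- **I.** $\alpha$ joins $\partial_i$ to $\partial_j$, with $i<j$. There is one new cuff, of length $y$.
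- **II.** Both ends lie on $\partial_i$, there are two new cuffs $y_1,y_2$, and $X_\alpha$ is connected.
- **III.** As in II, but $X_\alpha$ has two components.
- **IV.** Both ends lie on $\partial_i$, and the other cuffs are $\partial_j$ and a new cuff $y$. Put $(y_1,y_2)=(y,L_j)$.

Scale the Weil–Petersson measure on each moduli space to have total mass $W$. Mirzakhani's integration formula [M1, §7] describes the induced measure on pairs $(X,\alpha)$ as follows. The new lengths have density $L_iL_j\,dy$ in types I and IV, and $\frac12L_i\,dy_1dy_2$ (with ordered cuffs) in types II and III. The surface $X_\alpha$ carries its own scaled measure, and the twists along the new cuffs are independent and uniform. Similarly, cutting along a simple closed geodesic of length $y$ has density $dy/(2y)$.

Let $\Delta=y-L_i-L_j$ in type I, and $\Delta=y_1+y_2-L_i$ otherwise. With $C_k=\cosh(y_k/2)$, hexagon trigonometry [Bu, Ch. 2] gives, respectively,
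$$\sinh^2\frac{\ell(\alpha)}2=\frac{\cosh\frac y2+\cosh\frac{L_i-L_j}2}{2\sinh\frac{L_i}2\sinh\frac{L_j}2},\qquad
\sinh^2\frac{\ell(\alpha)}2=\frac{C_1^2+C_2^2+2C_1C_2\cosh\frac{L_i}2}{\sinh^2\frac{L_i}2}.\tag{12}$$
Both expressions are at least $e^{\Delta/2}$. So $\ell(\alpha)\le t$ implies $\Delta\le4\log\sinh(t/2)\le2t$. By the collar lemma it also implies that each component met by $\alpha$ has length at least $ce^{-t}$.

Bound $2\sinh(zy/2)$ by $e^{zy/2}$ for each new cuff, and integrate against the densities above. For each topological type of $\alpha$ we get, with $C=C(z_0)$,
$$\int_{\ell(\alpha)\le t}\frac{U(L')}{U(L)}\le Ce^{3t}\sinh^{2z}(t/2)\cdot\begin{cases}L_iL_j&\text{type I},\\L_i^2&\text{types II, III},\\L_i&\text{type IV}.\end{cases}\tag{13}$$
We have $v_{m-1}/v_m\sim S(z)/m$ and $\sum_{m_1+m_2=m-1}v_{m_1}v_{m_2}\le Cv_{m-1}/m$. Corollary 4 therefore gives
$$\mathbb E\,\#\{\alpha\text{ simple}:\ell(\alpha)\le t\}\le Ce^{3t}\Lambda(t).\tag{14}$$
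For types III and IV this bound gains a factor $1/m+1/|L|$.

Call a sequence $(g,n,L,z)$ *admissible* if $g\to\infty$, $n$ is constant, $z\in[z_0,1]$, $\liminf|L|/\sqrt m>0$ and $|L|=2mS'(z)/S(z)+o(\sqrt m)$. Define $\nu$ and $\Lambda$ by the formulas in (1). For the rest of this section the sequence is admissible, and all arcs considered have bounded length. Put
$$T=m^{1/20}.$$

Call $\alpha$ *typical* if it has type I or II, all three cuffs of $P_\alpha$ have length at least $m^{1/4}$, and $\Delta\ge-\log^2m$.

In the integrals (13), requiring a cuff shorter than $m^{1/4}$, with $\Delta\geq-\log^2 m$, replaces the total factor $|L|^2$ by $O(m^{1/4}|L|)$. The range $\Delta<-\log^2m$ contributes $O(me^{-c\log^2m})$ to the expectation. Hence
$$\mathbb E\,\#\{\alpha\text{ simple, not typical}:\ell(\alpha)\le t\}\le Cm^{-1/4}\Lambda(t)+o(1).\tag{15}$$

For typical $\alpha$, the parameters of $X_\alpha$ are again admissible, with the same $z$ and with $\Lambda$ multiplied by $1+o(1)$. By (12) and Corollary 4(b), uniformly,
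$$\sinh^2(\ell(\alpha)/2)\sim e^{\Delta/2},\qquad W(L')/W(L)\sim e^{z\Delta/2}S(z)/m.$$
Integrate, using $\sum_{i<j}L_iL_j+\frac12\sum L_i^2=\frac12|L|^2$. For fixed $\tau>0$ this gives
$$\mathbb E\,\#\{\alpha\text{ typical}:\Lambda(\ell(\alpha))\le\tau\}\to\tau.\tag{16}$$

Let $\alpha$ be typical. The surface obtained by cutting $X$ along $\alpha$ has convex core $X_\alpha$, and the nearest-point retraction onto $X_\alpha$ is 1-Lipschitz. Call the image of the two copies of $\alpha$ the *scar*. It consists of two arcs of bounded length on the new cuffs. We use three observations, in which distances are measured along the boundary.

**(O1)** Given the cuff lengths and $X_\alpha$, a given point of $\partial X_\alpha$ lies within $3T$ of the scar with probability $O(Tm^{-1/4})$. This is because the twists are uniform.

**(O2)** Every typical $\beta\ne\alpha$ crosses $X_\alpha$, so $\ell(\beta)\ge D(X_\alpha)$. Indeed, $\alpha$ is the only nonseparating simple orthogeodesic of $X$ contained in $P_\alpha$.

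**(O3)** From a point of $\partial X_\alpha$ at distance at least $T$ from the scar, the outward normal reaches $\partial X$ within length $Ce^{-T}$. Indeed, in Fermi coordinates $(q,r)$ about the cuff, the function $f(q)=\tanh r\in[0,1]$ satisfies $f''=f$ along the geodesic $\partial X$. So $f(0)=(f(T)+f(-T))/(2\cosh T)$.

**Proposition 5.** For every admissible sequence, $\Lambda(D)\Rightarrow\mathcal E$.

**Proof.** Let $G^+(\tau)$ be the supremum of $\limsup\mathbb P(\Lambda(D)>\tau)$ over all admissible sequences, with any $n$. Let $G^-(\tau)$ be the infimum of the corresponding $\liminf$. Both functions are monotone. They bound the corresponding probabilities for $X_\alpha$ up to $o(1)$, uniformly over typical cuff lengths, because any choice of such lengths gives an admissible sequence.

By (O2), at most one typical $\alpha$ satisfies $D(X_\alpha)>\ell(\alpha)$. So $\mathbb P(\Lambda(D)\le\tau)$ is at least the expected number of such $\alpha$ with $\Lambda(\ell(\alpha))\le\tau$. Condition on the cuff lengths, which determine $\ell(\alpha)$, and apply (16) on a fine partition of $[0,\tau]$. This gives
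$$1-G^+(\tau)\ge\int_0^\tau G^-.$$

Conversely, suppose $\Lambda(D)\le\tau$ and let $\alpha$ be shortest. By (15) it is typical, outside an event of probability $o(1)$. Choose a shortest orthogeodesic of $X_\alpha$. By (O1) and (16), outside another such event, its feet are at distance at least $T$ from the scar. Then (O3) gives $D(X_\alpha)\ge\ell(\alpha)-Ce^{-T}$. This equals $(1-o(1))\ell(\alpha)$, since $\ell(\alpha)\ge e^{-\log^2m}$. As before,
$$1-G^-(\tau)\le\int_0^\tau G^+.$$

Subtracting gives $0\le G^+(\tau)-G^-(\tau)\le\int_0^\tau(G^+-G^-)$. By Gronwall's inequality $G^+=G^-$. The common function satisfies $G(\tau)=1-\int_0^\tau G$, so it is $e^{-\tau}$. ∎

**Lemma 6.** Suppose $\eta=\eta(g)$ is bounded and $\Lambda(\eta)\le T$. Whp all simple orthogeodesics of length at most $\eta$ are typical, and their feet are pairwise at distance at least $T$ along $\partial X$.

**Proof.** Typicality follows from (15). The two feet of one typical arc are at distance at least $m^{1/4}-\eta$.

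Suppose distinct typical arcs $\alpha,\beta$ of length at most $\eta$ have feet within $T$ of each other. Follow $\beta$ from that foot until it first enters $X_\alpha$, at a point $q$. Applying the retraction shows that $q$ is within $T+\eta$ of the scar.

This first passage of $\beta$ through $X_\alpha$ is homotopic to a simple orthogeodesic $\beta'$ of $X_\alpha$ of length at most $\eta$. The distance $x$ from $q$ to the corresponding foot of $\beta'$ satisfies $\sinh\ell(\beta')\cosh x\le\sinh\eta$. So either $\ell(\beta')\le e^{-T}$, or $\beta'$ has a foot within $3T$ of the scar.

Apply (14) to $X$ and to $X_\alpha$, and use (O1). The expected number of such pairs $(\alpha,\beta')$ is at most $CT(me^{-cT}+T^2m^{-1/4})\to0$. ∎

## 4. An isoperimetric estimate

A *cut* $\Sigma$ is a disjoint union of simple orthogeodesics and interior simple closed geodesics which divides $X$ into two connected sides $A,B$, with every component of $\Sigma$ bordering both. Let $k=k(\Sigma)$ be the number of arcs. By Gauss–Bonnet, the area of a side is $|A|=\pi k-2\pi\chi(A)$. Also $-\chi(A)-\chi(B)=m-k$.

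**Proposition 7.** Under the hypotheses of Theorem 1, whp every cut satisfies
$$k+\ell(\Sigma)\ge h\min(|A|,|B|),\qquad h=\frac c{\log(2+\nu)}.$$

**Proof.** Let $a=\min(-\chi(A),-\chi(B))$. By the area formula it suffices to exclude, for a small fixed $\varepsilon$, the cuts with
$$a\ge1,\qquad\ell(\Sigma)\le\varepsilon a,\qquad k\le\varepsilon a/\log(2+\nu).$$

Suppose such a cut has $r$ closed geodesics. Cut along these in any order, and then along the arcs in any order, passing to the convex core each time.

At every stage the remaining arcs are essential and pairwise non-isotopic. Otherwise they would cut off a disc containing $A$ or $B$, whose nontrivial fundamental groups inject into $\pi_1X$. The remaining arcs therefore correspond to distinct simple orthogeodesics of the current core. These are no longer than the original arcs, by the retraction.

We thus obtain $r!\,k!$ distinct *chains*. Here a chain is a sequence of $r$ cuts along closed geodesics followed by $k$ peelings, of total length at most $\varepsilon a$, in which only the last step disconnects, and leaves pieces with $-\chi$ equal to $a$ and $m-k-a$.

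We bound the expected number of chains by iterating the integration formula. Insert the factor $e^{5\varepsilon a}\prod e^{-5\,\mathrm{length}}\ge1$, and bound the two final volumes by Corollary 4(a). Then integrate the steps in reverse order.

- A closed geodesic multiplies $U$ by at most $\int_0^\infty4\sinh^2(zy/2)e^{-5y}\,dy/y\le C$.
- The total boundary length never exceeds $|L|+2\varepsilon a$. So by (13), a peeling, summed over its indices $i,j$, multiplies $U$ by at most $C(|L|+2\varepsilon a)^2$.
- In the last step there are at most $2^{n+2r+k}$ ways to distribute the boundary components. The genera are then determined by $a$.

Since $k\le a\le m-k-a$, we have
$$\frac{v_av_{m-k-a}}{v_m}\le C\Big(\frac Cm\Big)^k\binom{m-k}a^{-1}\le C\Big(\frac Cm\Big)^k\max\Big(2,\frac m{2a}\Big)^{-a}.$$
By Markov's inequality, the probability of a bad cut with given $a$ is at most
$$Ce^{5\varepsilon a}\max\Big(2,\frac m{2a}\Big)^{-a}\ \sum_r\frac{C^r}{r!}\sum_{k\le\varepsilon a/\log(2+\nu)}\frac{(C\nu+C\varepsilon^2a)^k}{k!}.$$
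Multiplying the $k$th term by $e^{\varepsilon a}(2+\nu)^{-k}\ge1$ shows that the last sum is at most $Ce^{C\varepsilon a}$. For small $\varepsilon$ the whole expression is at most $C(3/2)^a\max(2,m/(2a))^{-a}$. Its sum over $a\ge1$ tends to 0. ∎

## 5. Deterministic estimates

**The model.** The function $s$ is nondecreasing, by restriction of test functions. Rescaling $x$ shows that $s(d)/d$ is nonincreasing, so $s$ is continuous on $(0,\infty)$. Functions of $t$ alone give $s(d)\le\mu d$.

The half-plane $\Omega_\infty$ is conformal to the flat strip $\mathbb R\times[0,\pi/2)$, isometrically along its boundary. Hence $s(\infty)=2/\pi$.

Also, $\Omega_d$ is conformal to $(0,\pi)\times[0,d/2]$, where the least energy of the $k$th sine mode is proportional to $k\tanh(kd/2)$. Hence $s(d)\ge\frac2\pi\tanh(d/2)$, and so $\mu\ge1/\pi$. Testing with $1/\cosh t$ gives $\mu\le\pi/8$.

**Necks.** Apply the collar lemma [Bu, Ch. 4] to the double of $X$. The orthogeodesics of length $d\le1/2$ are simple and have disjoint neighbourhoods
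$$\{|t|\le w,\ 0\le x\le d\},\qquad d\cosh w=1,$$
with metric $dt^2+\cosh^2t\,dx^2$. We call these *necks*. They have area at least 1, and $1\le w\le2\log(1/D)$.

If two lines are at distance $d$, the point of one at distance $t$ from the common perpendicular is at distance $\operatorname{arcsinh}(\sinh d\cosh t)$ from the other. Consequently, the normal segments of length $1/4$ from boundary points outside the necks are disjoint.

**Lemma 8.** Let $|L|\to\infty$.

- (a) For fixed $d\in(0,\infty]$, we have $\sigma_1\le s(d)+o(1)$, uniformly over surfaces with $D\le d$.
- (b) If $D\to0$, then $\sigma_1\le(\mu+o(1))D$.

**Proof.** If the support of $u$ meets $\partial X$ in a set of bounded length, then $\min_c\int_{\partial X}(u-c)^2\ge(1-O(1/|L|))\int_{\partial X}u^2$. For (b), place a fixed near-minimizer for $\mu$ in the shortest neck.

For (a), fix a near-minimizer $f$ for $s(d)$. If $d<\infty$, restrict it to $\Omega_D$ and reflect it evenly across $x=D/2$. The doubled strip contains the universal cover $\tilde X$, and both of its boundary lines lie in $\partial\tilde X$. If $d=\infty$, use the half-plane bounded by one line of $\partial\tilde X$ instead.

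Put $u(q)=(\sum f(\tilde q)^2)^{1/2}$, summing over the lifts of $q$. Then $\int_X|\nabla u|^2\le\int_{\tilde X}|\nabla f|^2$ and $\int_{\partial X}u^2=\int_{\partial\tilde X}f^2$. So the Rayleigh quotient does not increase. The support of $f$ lies in a ball of bounded radius. By convexity, the length of $\partial\tilde X$ in this ball is at most its circumference. ∎

**Lemma 9.** Let $D\le1/2$.

- (a) For every $\delta\in(0,1)$ and smooth $u$,
$$\int_{\partial X}u^2\le\frac{1+\delta}{\mu D}\int_X|\nabla u|^2+C_\delta\log(1/D)\int_X(u^2+|\nabla u|^2).$$
- (b) Each side $A$ of a cut $\Sigma$ satisfies $\ell(\partial X\cap A)\le C|A|\log(1/D)+C\ell(\Sigma)$.

**Proof.** (a) Outside the necks, use the one-dimensional trace inequality on the normal segments.

In a neck of core length $d$, let $\bar u(t)$ be the average of $u$ in $x$, and let $J=\int_{\rm neck}(u^2+|\nabla u|^2)$. The cross-sections have length at most 1, so the integral of $(u-\bar u)^2$ over the two sides is at most $2J$. They have length at least $1/e$ where $|t|\ge w-1$, so $\bar u(\pm w)^2\le CJ$.

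Let $H$ solve $(H'\cosh t)'=0$ with $H(\pm w)=\bar u(\pm w)$. It is monotone, so $\int H^2dt\le CwJ$. Since $H$ and $\bar u-H$ are orthogonal in energy,
$$2\int(\bar u-H)^2dt\le\frac1\mu\int\bar u'^2\cosh t\,dt\le\frac1{\mu d}\int_{\rm neck}|\nabla u|^2.$$
Write $u=(\bar u-H)+H+(u-\bar u)$, use $(a+b)^2\le(1+\delta)a^2+C_\delta b^2$, and sum over the necks.

(b) Outside the necks, the points whose normal segment lies in $A$ have total length at most $4|A|$. Those whose segment meets $\Sigma$ have total length at most $\ell(\Sigma)$.

In the necks, the cross-sections meeting $\Sigma$ account for boundary length at most $2\ell(\Sigma)$. At most $3|A|/\pi$ necks have a cross-section inside $A$. Indeed, cross-sections of different necks double to disjoint, essential, non-isotopic curves in the double of $A$, which has Euler characteristic $-|A|/\pi$. Each such neck has boundary length $4w$. ∎

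Let $k_\eta(\Sigma)$ count the arcs of $\Sigma$ of length at least $\eta$. The point of the next lemma is that it loses only one power of $\eta$.

**Lemma 10.** Let $0<\eta\le1/2$ and $0<h\le1$. Suppose every cut satisfies $k_\eta+\ell(\Sigma)\ge h\min(|A|,|B|)$. Then every smooth $u$ with median zero for the area measure satisfies
$$\int_Xu^2\le\frac C{\eta h^2}\int_X|\nabla u|^2.$$

**Proof.** Put $\rho=1/(d\cosh t)\geq1$ on the necks with $d\ge\eta$, and $\rho=1$ elsewhere. Let $\ell_\rho$ be length weighted by $\rho$.

An arc homotopic to an orthogeodesic of length $d\ge\eta$ has $\ell_\rho\ge1/3$. This is clear if $d>1/2$. Otherwise, lift the arc to the strip between its two boundary lines. If it stays in $|t|\le w$, then $\ell_\rho\ge\int|dx|/d\ge1$. If not, its length is at least $\operatorname{arcsinh}(\sinh(d/2)\cosh w)>1/3$.

We claim that every smooth domain $\Omega$, with relative boundary $\gamma$ transverse to $\partial X$, satisfies
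$$\ell_\rho(\gamma)\ge\tfrac h9\min(|\Omega|,|\Omega^c|).\tag{17}$$

We first reduce to the case where $\Omega$ and $\Omega^c$ are connected. By additivity, assume that $\Omega$ is connected and has at most half the area. Each component of $\Omega^c$ then has connected complement. If one of them has more than half the area, apply (17) to it. Otherwise, sum (17) over all of them.

A domain $Y$ in a closed hyperbolic surface satisfies $\ell(\partial Y)^2\ge|Y|^2+4\pi\chi(Y)|Y|$ [BZ, §2.2]. Hence $|Y|\le\ell(\partial Y)+4\pi(-\chi(Y))_+$. Apply this to the doubles of $\Omega$ and $\Omega^c$. If one of them has $\chi\ge0$, then (17) follows.

Otherwise, the doubled curves bound no disc or annulus, so $\gamma$ is isotopic to a cut $\Sigma$. Then $|\Omega|\le\ell(\gamma)+2|A|$ and $|\Omega^c|\le\ell(\gamma)+2|B|$. Since $k_\eta+\ell(\Sigma)\le4\ell_\rho(\gamma)$, this proves (17).

Let $v$ be the positive or negative part of $u$, and put $I=\int v^2$ and $E=\int|\nabla v|^2$. The coarea formula, (17) and Cauchy–Schwarz give
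$$h^2I^2\le CE\int\rho^2v^2.$$
On a neck with $d\ge\eta$, put $Q(t)^2=\frac1d\int_0^dv^2dx$. Then $\min Q^2\le I_{\rm neck}$. By Cauchy–Schwarz and $\int dt/\cosh t\le\pi$, the oscillation of $Q$ is at most $(\pi E_{\rm neck}/d)^{1/2}$. Hence
$$\int_{\rm neck}\rho^2v^2=\int\frac{Q^2\,dt}{d\cosh t}\le C\Big(\frac{I_{\rm neck}}\eta+\frac{E_{\rm neck}}{\eta^2}\Big).$$
Thus $y=\eta I/E$ satisfies $h^2y^2\le C(y+1)$, and so $y\le Ch^{-2}$. ∎

## 6. Proof of Theorem 1

### Parts 1 and 2

Here $\nu$ is bounded. Fix a small $\eta$ and a large $R$. By (14), $\mathbb P(D<\eta)\le C\eta^{2z_0}$. Assume $D\ge\eta$, so that $k_\eta=k$. By Proposition 7 and Lemma 10, outside an event of probability $o(1)$,
$$\int u^2\le C_\eta\int|\nabla u|^2\qquad\text{for all $u$ of median zero}.\tag{18}$$

*Mark* the feet of the simple orthogeodesics of length at most $2R$. In part 1, whp there are none, by (14). In part 2, Lemma 6 shows that whp they are $T$-separated and lie on components of length at least $m^{1/4}$.

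Cut $X$ open along the cut locus of $\partial X$. In normal coordinates it becomes $\{(q,r):q\in\partial X,\ 0\le r\le r_*(q)\}$, with metric $dr^2+\cosh^2r\,dq^2$. An orthogeodesic of length $d$ with foot $q_0$ imposes the bisector bound
$$\tanh r_*(q)\le\tanh(d/2)\cosh(q-q_0).$$
For each $q$, equality holds for some *simple* orthogeodesic, namely one dual to an edge of the cut locus [BE, U].

If $r_*(q)<R$, that orthogeodesic has $d<2R$, and $\cosh(q-q_0)\le\coth(\eta/2)$. So $r_*\ge R$ except within bounded distance of a marked foot. By separation, for a marked foot $q_0$ of an arc of length $d$, the region
$$\{|q-q_0|\le T/3,\ r\le\min(R,r_*(q))\}$$
is exactly the part of $\Omega_d$ with $|q-q_0|\le T/3$ and $r\le R$.

Choose functions $\phi_j(q)$ with $\sum\phi_j^2=1$ and $\sum\phi_j'^2\le C/T^2$ as follows. There is one for each marked foot, equal to 1 within $T/6$ of it and supported within $T/3$. The remaining function is $\phi_0$. For $u$ of median zero, put $f_j=\phi_j(q)(1-r/R)_+u$. By (18),
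$$\sum_j\int|\nabla f_j|^2\le\big(1+C_\eta/R+o(1)\big)\int|\nabla u|^2.$$

For $j\ne0$, extension by zero to $\Omega_d$ gives $\int|\nabla f_j|^2\ge s(d)\int_{\partial X}f_j^2$, and $s(d)\ge s(D)$. For $j=0$, Cauchy–Schwarz along each normal gives $\int|\nabla f_0|^2\ge\frac2\pi\int_{\partial X}f_0^2$, and $2/\pi\ge s(D)$.

Summing over $j$, we find that $(1+C_\eta/R+o(1))\,\sigma_1$ is at least $2/\pi$ in part 1 and at least $s(D)$ in part 2. Now let $g\to\infty$, then $R\to\infty$, then $\eta\to0$.

In part 1, Lemma 8(a) with $d=\infty$ gives the matching upper bound.

In part 2, $z\to1$ and $\nu\to b^2/(8\pi^2)$. So Proposition 5 gives $D\Rightarrow2\operatorname{arcsinh}(\sqrt{8\pi^2\mathcal E}/b)$. Apply Lemma 8(a) on a finite grid of values of $d$ and use the continuity of $s$. Together with the lower bound, this gives $\sigma_1-s(D)\to0$ in probability, which proves part 2.

### Part 3

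Here $\nu\to\infty$ and $\nu\le Cm$. Define $\eta\to0$ by $\Lambda(\eta)=\nu^{1/40}$, so that Lemma 6 applies. By Proposition 5, whp $\nu^{-1/80}\le\Lambda(D)\le\nu^{1/80}$. Therefore
$$D/\eta\le C\nu^{-1/160},\qquad\log(1/D)\le C\log\nu.\tag{19}$$

Consider any cut, and let $A$ be its side of smaller area. The set $\partial X\cap A$ contains $k$ segments whose endpoints are the $2k$ feet of the arcs. At most $2k_\eta$ of these segments end on an arc of length at least $\eta$. The others have length at least $T$, by Lemma 6. Lemma 9(b) gives
$$k\le2k_\eta+\frac CT\big(|A|\log\nu+\ell(\Sigma)\big).$$
Since $\log^2\nu=o(T)$, Proposition 7 improves to $k_\eta+\ell(\Sigma)\ge c|A|/\log\nu$.

Lemmas 10 and 9(a) now give, for every $u$ of median zero,
$$\int_{\partial X}u^2\le\Big(\frac{1+\delta}{\mu D}+C_\delta\frac{\log^3\nu}\eta\Big)\int_X|\nabla u|^2.$$
By (19), the second term in the bracket is $o(1/D)$. Since $\delta$ is arbitrary, this and Lemma 8(b) show that $\sigma_1/(\mu D)\to1$ in probability. Proposition 5 finishes the proof. ∎

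### Proof of Corollary 2

(a) If $|L|=o(\sqrt g)$, apply part 1. Otherwise, some subsequence falls under part 2, falls under part 3, or has $|L|/g\to\infty$. In the first case the limit law charges every interval $(0,\varepsilon)$, since $0<s(d)\le\mu d$. In the second case $\sigma_1\to0$ in probability. In the third, $\sigma_1\to0$ by Kokarev's bound $\tilde\sigma_1\le8\pi(g+1)$ [K].

(b), (c) Part 3 says that
$$\tilde\sigma_1=2\mu|L|\,(\mathcal E_g/\nu)^{1/(2z)},\qquad\text{with }\mathcal E_g\Rightarrow\mathcal E.$$
In (b), $1-z=O(|L|/g)=o(1/\log g)$, so $\nu^{1/(2z)}\sim|L|/\sqrt{8\pi^2g}$.

In the whole range of part 3, the same formula gives $\tilde\sigma_1=g^{1-1/(2z)+o(1)}$ in probability. The exponent changes sign at $z=1/2$, where $2S'/S=\pi^2$. This corresponds to $|L|\sim2\pi^2g$. When $|L|=O(\sqrt g)$, parts 1 and 2 give $\tilde\sigma_1\to\infty$. Passing to subsequences proves the first two assertions of (c).

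Finally, if $|L|=2\pi^2g$, then $z=\frac12+O(1/g)$ and $\nu\sim|L|/(2\pi)$. Hence $\tilde\sigma_1\Rightarrow4\pi\mu\,\mathcal E$. ∎
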